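# The complexity of approximating conservative counting CSPs with complex weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of approximating weighted counting constraint satisfaction problems over any finite domain, when the constraints take algebraic complex values and the input may contain arbitrary non-negative unary weights. Earlier classifications required either non-negative constraints, or a Boolean domain with all complex unary weights. We introduce *soft pairs* and *cancelling languages*. A language with no soft pair can be evaluated exactly in polynomial time. For a cancelling language, approximating the modulus of the partition function is #P-hard. For every other language, the problem is equivalent, under approximation-preserving reductions, to the one obtained by replacing each weight by its modulus. Thus the phases of the weights either have no effect on the difficulty of approximation or make it #P-hard. The boundary depends on the arithmetic of the phases, and the reduction uses Baker's theorem on linear forms in logarithms. We also give the criterion explicitly for spin systems.

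## 1 Introduction

A weighted counting CSP is specified by a finite domain $D$ and a finite set $\mathcal F$ of functions on $D$. An instance applies functions from $\mathcal F$ to tuples of variables. The weight of an assignment is the product of the resulting values, and the *partition function* $Z$ is the sum of these weights. The problem is *conservative* if non-negative unary weights, or *fields*, may also be applied to the variables.

For example, take $D=\{0,1,2\}$ and the single binary function

$$A_\zeta=\begin{pmatrix}2&1&0\\1&2&0\\0&0&\zeta\end{pmatrix},\qquad |\zeta|=1 .$$

The instance consisting of one constraint $A_\zeta(v,u)$ has $Z=6+\zeta$. If $\zeta=-1$ and a field gives weight $6$ to the assignment $v=2$, then $Z=0$. We ask when such cancellation makes approximation harder.

Exact evaluation is well understood. Cai and Chen [6] proved a dichotomy between FP and #P-hardness for all algebraic complex weights.

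For approximation with non-negative weights, the conservative case was classified by Bulatov, Dyer, Goldberg, Jerrum and McQuillan [5] on the Boolean domain. Chen, Dyer, Goldberg, Jerrum, Lu, McQuillan and Richerby [7] extended this to all finite domains. Each problem is in FP, or lies between #BIS and a Boolean log-supermodular problem, or is equivalent to #SAT. Here #BIS is the problem of counting independent sets in bipartite graphs. Negative weights are explicitly set aside in [7].

For complex weights, Yamakami [15] gave a dichotomy on the Boolean domain, assuming that all complex unary functions are available. Backens and Goldberg [1] treated Boolean Holant problems under that assumption. The assumption supplies cancellation from outside the language, so these results do not say whether the language's own phases are harmful. We know of no earlier classification that allows signed or complex constraints on a general domain.

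Our main result, Theorem 3, gives such a classification. Informally, it says the following.

- If $\mathcal F$ has no "soft pair", then $Z$ can be computed exactly in polynomial time.
- If $\mathcal F$ is not "cancelling", then approximating $Z$ is equivalent to approximating the partition function with every weight replaced by its modulus.
- Otherwise, approximating $|Z|$ is #P-hard.

The second case includes problems in which cancellation really occurs. In the example above, approximation is #P-hard precisely when $\zeta$ is a root of unity of even order. For every other algebraic $\zeta$ of modulus one, it is #BIS-equivalent. The final section derives this from a criterion for arbitrary symmetric matrices.

### 1.1 Previous work

The central idea comes from [7]. With fields available, intractability can be located on a two-element subset of the domain, where it is exposed by a product $MM^{\mathsf T}$. Soft pairs are our version of the failure of *weak log-modularity* in that paper. We also borrow two of its devices: raising a formula to a high power, and treating unary weights as indeterminates. Here, powering rotates phases, and the indeterminates give a polynomial whose irreducible factors guide the algorithm.

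The hardness proofs recover an exact count by searching for a zero of the partition function. This method is due to Goldberg and Jerrum [11]. It was developed for complex weights by Goldberg and Guo [9] and by Bezáková, Galanis, Goldberg and Štefankovič [4].

The exact algorithm alternates between products and disjoint unions. Berkholz, Mengel and Wilhelm [3] use a similar decomposition for relations. The main new work is in Sections 2 and 5, which handle instances in which intractable parts and cancelling parts occur together.

Whether all log-supermodular counting problems reduce to #BIS remains open (see Liu and Yin [13]). Our results do not address that question.

### 1.2 Preliminaries and statement of results

Fix a finite domain $D$ with $|D|\ge2$. A *language* is a finite set $\mathcal F$ of functions from powers of $D$ to the algebraic complex numbers. Write $|\mathcal F|=\{|F|:F\in\mathcal F\}$. Let $\mathcal U$ be the set of all *fields* $D\to\mathbb Q_{\ge0}$.

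A *formula* $\varphi$ is a product of functions from $\mathcal F\cup\mathcal U$ applied to tuples from a finite set $V$ of variables. Variables may be repeated. The formula defines a function $W\colon D^V\to\mathbb C$, whose *support* is $\{x:W(x)\ne0\}$. To *restrict* a variable to $S\subseteq D$ is to apply the indicator function of $S$ to it.

> *Name* $\#\mathrm{CSP}_+(\mathcal F)$.
>
> *Instance* A formula $\varphi$, with the values of its fields written in binary.
>
> *Output* $Z(\varphi)=\sum_{x\in D^V}W(x)$.

An *approximation with tolerance* $\varepsilon\in(0,1)$ is a number $Y$ such that $|Y-Z|\le\varepsilon|Z|$ with probability at least $3/4$. In particular, it tells us whether $Z=0$. We use the AP-reductions of [8] with this notion of approximation. They run in time polynomial in the input size and $1/\varepsilon$, and call their oracle with inverse-polynomial tolerance. We reduce failure probabilities by repetition without further comment. Exact arithmetic takes place in a fixed number field.

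For each variable $v$, introduce a group of indeterminates $z_v=(z_{v,a})_{a\in D}$, and put

$$P=\sum_xW(x)\prod_{v\in V}z_{v,x_v},\qquad P_{v,a}=\frac{\partial P}{\partial z_{v,a}},\qquad D_v=\{a:P_{v,a}\ne0\}.$$

The *ratios at $v$* are the rational functions $P_{v,b}/P_{v,a}$ with $a,b\in D_v$. A *positive point* assigns a positive real number to every indeterminate. Evaluating at a rational positive point is the same as applying fields.

For $u\neq v$, define a matrix of polynomials by $M^{vu}(a,p)=\partial P_{v,a}/\partial z_{u,p}$. This entry is non-zero exactly when some point of the support has $x_v=a$ and $x_u=p$.

**Definition 1.** A pair $\{c,d\}$ is *soft at $v$* if, for some $u\ne v$, some $2\times2$ submatrix of $M^{vu}$ in rows $c,d$ has non-zero determinant and at least three non-zero entries. It is *soft for $\mathcal F$* if it is soft at some variable of some formula.

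The two columns of the submatrix then form a soft pair at $u$.

**Definition 2.** $\mathcal F$ is *cancelling* if there are a formula, a soft pair $\{c,d\}$ at one of its variables $v$, and a positive point $z$ such that $P_{v,c}(z)\ne0$ and $-P_{v,c}(z)$ is a non-negative linear combination of the numbers $P_{v,e}(z)$, $e\in D_v$.

**Theorem 3.** *Let $\mathcal F$ be a language.*

1. *If no pair is soft for $\mathcal F$, then $\#\mathrm{CSP}_+(\mathcal F)$ is in FP.*
2. *If $\mathcal F$ is not cancelling, then $\#\mathrm{CSP}_+(\mathcal F)$ and $\#\mathrm{CSP}_+(|\mathcal F|)$ are AP-interreducible.*
3. *If $\mathcal F$ is cancelling, then approximating $|Z(\varphi)|$ within a factor of $2$ is #P-hard.*

Taking disjoint copies of an instance improves the factor in part 3 to $2^{N^{1-\delta}}$, where $N$ is the instance size and $\delta>0$ is fixed.

We need two published theorems. For the first, let $\mathcal G\supseteq\mathcal U$ be a set of non-negative rational-valued functions. A binary function $H$ is *expressible* if it is obtained from a product of constraints from $\mathcal G$ and equality constraints by summing out all but two variables.

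- $\mathcal G$ is *weakly log-modular* if, for all expressible $H$ and all $a,b\in D$, we have $H(a,a)H(b,b)=H(a,b)H(b,a)$, or $H(a,a)=H(b,b)=0$, or $H(a,b)=H(b,a)=0$.
- $\mathcal G$ is *weakly log-supermodular* if, for all such $H,a,b$, we have $H(a,a)H(b,b)\ge H(a,b)H(b,a)$ or $H(a,a)=H(b,b)=0$.

A problem is *LSM-easy* if it AP-reduces to a counting CSP whose constraints come from a finite set of Boolean functions satisfying $F(x\vee y)F(x\wedge y)\ge F(x)F(y)$.

**Theorem 4** ([7, Theorem 6]). *Consider the counting CSPs of the finite subsets of $\mathcal G$. If $\mathcal G$ is weakly log-modular, they are all in FP. If it is weakly log-supermodular but not weakly log-modular, they are all LSM-easy and one is #BIS-hard; if, in addition, all arities are at most two, they are all #BIS-easy. Otherwise, they are all #SAT-easy and one is #SAT-equivalent.*

**Theorem 5** (Baker; see [2]). *For fixed non-zero algebraic numbers $\alpha_1,\dots,\alpha_s$ there is a constant $C$ with the following property. If $b_1,\dots,b_s$ are integers of absolute value at most $B$, where $B\ge2$, and $\prod_i\alpha_i^{b_i}\ne1$, then $|\prod_i\alpha_i^{b_i}-1|\ge B^{-C}$.*

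Theorem 3 has the following consequences. The first applies, in particular, to all languages with rational values of either sign.

**Corollary 6.** *Suppose that $|\mathcal F|$ is rational-valued, and that $\mathcal F$ has a soft pair but is not cancelling. If $|\mathcal F|\cup\mathcal U$ is weakly log-supermodular, then $\#\mathrm{CSP}_+(\mathcal F)$ is #BIS-hard and LSM-easy, and it is #BIS-equivalent when all arities are at most two. Otherwise it is #SAT-equivalent.*

**Corollary 7.** *Suppose that, for each $a\in D$, $\mathcal F$ contains the unary function that is $-1$ at $a$ and $1$ elsewhere. Then either $\#\mathrm{CSP}_+(\mathcal F)$ is in FP or approximating $|Z|$ is #P-hard.*

Section 2 develops the structure used throughout. Part 3 of Theorem 3 is proved as Theorem 18, part 1 as Theorem 21, and part 2 as Theorem 23. The corollaries are proved at the end of Section 5.

## 2 Components, branches and phases

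In this section, all formulas have non-empty support.

The polynomial $P$ is homogeneous and linear in each group $z_v$. Its irreducible factors therefore involve disjoint sets of groups, and they partition $V$ into *components*. Correspondingly, $W=\prod_KW_K$, where $W_K$ depends on the variables of the component $K$ and is unique up to a scalar.

Fix $v\in K$. Let $Q$ be the greatest common divisor of the $P_{v,a}$, and write

$$P=Q\cdot\sum_{a\in D_v}z_{v,a}A_a. \tag{1}$$

The $A_a$ have no common factor, so the sum is irreducible. Its coefficients are the values of $W_K$.

**Lemma 8.** *A variable $u\ne v$ is in the component of $v$ if and only if some ratio at $v$ depends on $z_u$.*

*Proof.* The ratios are $A_b/A_a$, so they involve only variables of $K$. If $u\in K$, each $A_a$ has exactly one irreducible factor involving $z_u$. If no ratio depended on $z_u$, this factor would be common to all of the $A_a$. ∎

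Write $D_u^a=\{p:M^{vu}(a,p)\ne0\}$, with $v$ understood.

**Lemma 9.** *Suppose that $a,b\in D_v$ do not form a soft pair at $v$, and let $r=P_{v,b}/P_{v,a}$. For each $u\ne v$, one of the following holds.*

1. *$D_u^a\cap D_u^b=\emptyset$, and $r$ depends on $z_u$.*
2. *$D_u^a=D_u^b$, and $r$ does not depend on $z_u$. In this case, $P_{v,a}$ and $P_{v,b}$ have the same irreducible factor involving $z_u$, and this factor involves no group on which $r$ depends.*

*Proof.* We have $P_{v,a}=\sum_pM^{vu}(a,p)z_{u,p}$, and similarly for $b$. This gives the first alternative when the two sets are disjoint.

Suppose instead that $p$ lies in both. Every other non-zero column in rows $a,b$ forms, with column $p$, a submatrix having at least three non-zero entries. Its determinant must vanish. So the two rows are proportional and $r$ is independent of $z_u$. The rest follows from unique factorisation. ∎

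To *join* two formulas at $w$ is to multiply them after making their variable sets disjoint except for $w$. The polynomials $P_{w,a}$ then multiply, and so do the ratios at $w$.

**Observation 10.**

1. Applying fields creates no soft pair, since it only rescales indeterminates, possibly by zero.
2. A soft pair $\{c,d\}$ at $w$ survives joining at $w$ with any formula in which $c,d\in D_w$, since the two rows are multiplied by non-zero polynomials.
3. Every soft pair survives joining a formula to a copy of itself, since this multiplies each $z_{w,a}$ with $a\in D_w$ by a non-zero polynomial in new indeterminates.

Call a non-zero rational function *straight* if it is a constant multiple of one with real coefficients. Call it *positive* if it is a positive real number at every positive point where it is defined and non-zero. Both properties are preserved by products and quotients.

On a ball of positive points that avoids its zeros and poles, a rational function has constant argument if and only if it is straight. Indeed, a rational function that is real on a ball equals its conjugate. A *line* will mean a real line through $0$ in $\mathbb C$.

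**Lemma 11.** *Let $K$ be the component of $v$.*

1. *If all ratios at $v$ are straight, then the line containing a non-zero value $W_K(x)$ depends only on $x_v$.*
2. *If all ratios at $v$ are positive, then all non-zero values of $W_K$ have the same argument.*

*Proof.* 1. Let a bar denote conjugation of coefficients. By assumption, the functions $\bar A_a/A_a$ are constant multiples of one another. In lowest terms, their common denominator divides every $A_a$, so it is constant. By degrees, the numerator is constant too. Hence each $A_a$ is a scalar multiple of a real polynomial.

2. By part 1 and positivity, we may scale $W_K$ so that every $A_a$ is real. Suppose that some $A_a$ has coefficients of both signs. Any one of its monomials can be made dominant, so $A_a$ takes both signs at positive points.

Move between two generic such points, changing one group at a time. This gives a variable $u\in K$, and an open set of positive values for the other groups, for which the linear form $z_u\mapsto A_a$ takes both signs on positive vectors. By Lemma 8, some $A_b/A_a$ depends on $z_u$. So we can choose those values to make the linear forms $A_a$ and $A_b$ independent. Then $A_a$ changes sign at a positive point where $A_b\ne0$, contradicting positivity.

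Thus the coefficients of each $A_a$ have one sign. These signs agree because the ratios are positive. ∎

Call two points in the support of $W_K$ adjacent if they agree on some variable. The connected classes are the *branches* of $K$. Different branches use disjoint sets of values at every variable of $K$. Hence there are at most $|D|$ branches, and each is obtained by restricting any one variable of $K$.

Say that $\mathcal F$ is *straight* if, in every formula, all ratios are straight at every variable that has a soft pair.

**Lemma 12.** *Let $\mathcal F$ be straight, and let $K$ be a component containing a variable $v$ with a soft pair. Then the values of $W_K$ on any one branch lie on a line.*

*Proof.* Let $x'$ and $x''$ be points of the support of $W_K$ that agree at $w$. Join the formula to a copy of itself at $w$. The ratios at $w$ are products of ratios from the two copies. By Lemma 8, the component of $w$ therefore consists of both copies of $K$. Its weight on a pair of assignments agreeing at $w$ is the product of their $W_K$-values.

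The variable $v$ of the first copy still has a soft pair. By Lemma 11(1), the line containing this weight depends only on the value of that variable. Thus $W_K(x')W_K(x')$ and $W_K(x')W_K(x'')$ lie on the same line. So do $W_K(x')$ and $W_K(x'')$. ∎

**Lemma 13.** *Suppose that $\mathcal F$ is not cancelling.*

1. *$\mathcal F$ is straight.*
2. *If a component $K$ contains a variable with a soft pair and the values of $W_K$ lie on a line, then its non-zero values have the same argument.*
3. *If $\{c,d\}$ is soft for $\mathcal F$, then $P_{v,d}/P_{v,c}$ is positive in every formula with $c,d\in D_v$.*

*Proof.* Let $\{c,d\}$ be soft at $v$. By Definition 2, no ratio $P_{v,e}/P_{v,c}$ is a negative real number at a positive point.

1. If such a ratio were not straight, its argument would take every value in some interval. At some positive point, one of its powers, say the $k$th, would then be negative. Joining $k$ copies of the formula at $v$ gives a contradiction.

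2. The ratios $P_{v,e}/P_{v,c}$ are real and never negative, so they are positive. Apply Lemma 11(2).

3. First suppose that $\{c,d\}$ is soft at $v$ in the given formula. The witnessing submatrix has a column with two non-zero entries, and its variable $u$ is in the component of $v$ because the determinant is non-zero. So $c$ and $d$ occur in the same branch. By Lemma 12 their ratio is real, and hence positive.

For a general formula, join it at $v$ to one in which $\{c,d\}$ is soft at $v$. The ratio is positive in the second formula and in the joined formula, so it is positive in the first. ∎

## 3 Hardness results

In this section, *hard* means that approximating $|Z|$ within a factor of $2$ is #P-hard. We use the #P-hardness of counting independent sets [14] and of counting maximum cuts [12].

A *gadget* is a formula with one or two distinguished variables. Its table is obtained by summing out the others.

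We describe the constructions using exact weights, although some can only be realised within relative error $2^{-L'}$, in time polynomial in $L'$. This causes no difficulty. Each construction has polynomially many weights, and their non-zero moduli lie between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$. So a polynomially larger $L'$ gives any required additive error $2^{-L}$.

**Lemma 14.** *Let $H\in[0,2^n]$. Suppose that, given a rational $t\in(0,2^n)$ and an integer $L$, we can construct in polynomial time a formula $\varphi$ and a number $\kappa\ne0$ with*

$$|Z(\varphi)/\kappa-(H-t)|\le2^{-L}.$$

*Then an oracle approximating $|Z|$ within a factor of $2$ lets us compute $H$ within $2^{-L}$ in time polynomial in $n$ and $L$.*

*Proof.* Suppose that $H$ lies in a known interval of length $h$. Divide it into $32$ equal parts. Estimate $|Z(\varphi)/\kappa|$ at the midpoint $t$ of each part, using additive error at most $h/1000$ in the construction.

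Some midpoint is within $h/64$ of $H$. The midpoint with the smallest estimate is therefore within $h/4$ of $H$. This halves the interval, and we repeat. ∎

**Lemma 15.** *Fix a formula in which $P_{v,e}/P_{v,c}$ is not straight. Given an angle $\theta$ and an integer $L$, we can construct in polynomial time a unary gadget $U$, non-zero on $D_v$, such that $\arg(U(e)/U(c))$ is within $2^{-L}$ of $\theta$. Moreover, $U(d)/U(c)>0$ whenever $P_{v,d}/P_{v,c}$ is positive.*

*Proof.* Choose a segment of positive points, with rational endpoints, on which no $P_{v,a}$ with $a\in D_v$ vanishes and the argument of the ratio has non-zero total change. Fix $k$ such that $k$ times this change exceeds $2\pi$ in absolute value. Join $k$ copies of the formula at $v$, all evaluated at the same point of the segment. The argument is a Lipschitz function of the point, so bisection finds a suitable rational point. ∎

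**Lemma 16.** *If the ratio of some soft pair in some formula is not positive, then $\#\mathrm{CSP}_+(\mathcal F)$ is hard.*

*Proof.* We first find a soft pair $\{c,d\}$ at a variable $v$, witnessed by columns $p,q$ of $M^{vu}$, and a choice of $\mathbb K\in\{\mathbb R,\mathbb C\}$ with two properties. The witnessing submatrix is, at positive points, a scalar multiple of a matrix over $\mathbb K$. Every unary weight $(1,\omega)$ on $(c,d)$, with $\omega\in\mathbb K\setminus\{0\}$, can be realised up to a scalar.

If some soft pair has a ratio that is not straight, take $\mathbb K=\mathbb C$. Lemma 15 supplies the argument of $\omega$, and a field supplies its modulus.

Otherwise, take a soft pair whose ratio is not positive. Restrict $v$ to $\{c,d\}$ and $u$ to $\{p,q\}$. Both pairs remain soft, so Lemma 11(1) applies at both variables. The line containing $W_K(x)$ is determined by $x_v$, and also by $x_u$. Since three entries of the submatrix are non-zero, all values of $W_K$ lie on one line.

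Hence the submatrix is a multiple of a real matrix, and the restricted ratio is real. The original ratio is straight and specialises to the restricted one, so it is real too. It is therefore negative at some rational positive point. This gives a negative unary weight, and we take $\mathbb K=\mathbb R$.

From now on, all distinguished variables are restricted to $\{c,d\}$. Let $M$ be the submatrix, evaluated at a generic rational positive point and scaled to lie over $\mathbb K$. We may assume that column $p$ has two non-zero entries. Two copies of the formula joined at $u$ realise

$$B=M\operatorname{diag}(1,s)M^{\mathsf T}.$$

For small rational $s>0$, this matrix is non-singular, has no zero entry, and satisfies $B_{cc}B_{dd}+B_{cd}^2\ne0$.

Now realise $N=B\operatorname{diag}(1,\omega)B$ with $\omega=-B_{cd}^2/B_{dd}^2$. Then

$$N_{dd}=0,\qquad N_{cc}=\frac{B_{cc}^2B_{dd}^2-B_{cd}^4}{B_{dd}^2}\ne0,$$

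and $N_{cd}\neq0$ because $N$ is non-singular. So $N$ is proportional to $\left(\begin{smallmatrix}1&\nu\\ \nu&0\end{smallmatrix}\right)$ with $\nu\in\mathbb K\setminus\{0\}$.

Given a graph $G$, add a vertex adjacent to all others and place $N$ on every edge. At each vertex $y$, give the value $d$ weight $\nu^{-\deg y}$. At the new vertex, multiply this weight by $-t$. Up to a known factor, the partition function is $i(G)-t$, where $i(G)$ is the number of independent sets of $G$. Lemma 14 now computes $i(G)$. ∎

**Lemma 17.** *If $\mathcal F$ is cancelling and every soft pair in every formula has a positive ratio, then $\#\mathrm{CSP}_+(\mathcal F)$ is hard.*

*Proof.* If $\mathcal F$ is not straight, choose a formula $\varphi$ with a soft pair $\{c,d\}$ at $v$ and a value $e$ for which $P_{v,e}/P_{v,c}$ is not straight. If $\mathcal F$ is straight, choose $\varphi$, $v$, $\{c,d\}$ and a point $z^*$ as in Definition 2. In either case, let $u$ witness softness.

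*The edge gadget.* Evaluate $M^{vu}$ at a generic rational positive point, obtaining $M$. Two copies of $\varphi$ joined at $u$, with a generic positive field $w$ on $u$, realise

$$B(a,b)=\sum_yw(y)M(a,y)M(b,y).$$

By genericity, $B(a,a)\ne0$ for every $a\in D_v$.

Apply Lemma 11(2) with $v$ restricted to $\{c,d\}$. It shows that rows $c,d$ of $M$ are a common scalar multiple of two non-negative vectors. These vectors overlap and are not proportional. By the Cauchy–Schwarz inequality, the restriction of $B$ to $\{c,d\}$ is

$$\beta\begin{pmatrix}1&b\\ b&g\end{pmatrix}\qquad\text{with } \beta\ne0,\quad b>0,\quad b^2<g. \tag{2}$$

Call $e\in D_v$ *foreign* if $P_{v,e}/P_{v,c}$ is not positive. Then neither $\{c,e\}$ nor $\{d,e\}$ is soft at $v$. By Lemma 9, row $e$ of $M^{vu}$ is either proportional to row $c$ or has disjoint support from it, and likewise for row $d$. If it were proportional to one of these rows, it would overlap the other without being proportional to it. Hence

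$$B(c,e)=B(d,e)=0\qquad\text{for every foreign } e. \tag{3}$$

*The hard quantity.* Let $G$ be a connected graph with $n$ vertices and $\mu\geq1$ edges. Choose $k=O(n)$ such that $\rho=(b/\sqrt g)^k\le2^{-n-2}$. Place $k$ copies of $B$ on each edge. At each vertex $y$, give $d$ the field $g^{-k\deg(y)/2}$. The assignments with values in $\{c,d\}$ then contribute $\beta^{k\mu}H$, where

$$H=\sum_{j=0}^{\mu}n_j\rho^j$$

and $n_j$ counts the assignments with exactly $j$ bichromatic edges.

Since $\sum_jn_j=2^n$, the terms after the $j$th sum to at most $\rho^j/4$. An approximation of $H$ within $\rho^\mu/8$ therefore determines $n_0,n_1,\dots$ in turn, and so gives the number of maximum cuts. By Lemma 14, it remains to make foreign values contribute $-t$ on the same scale.

We do this by attaching a unary gadget to one vertex, the *root*. In each case below, the gadget has a positive ratio on $\{c,d\}$. We cancel that ratio by a field and absorb the gadget's value at $c$ into $\kappa$.

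*Case 1: $\mathcal F$ is not straight.* The chosen value $e$ is foreign. Restrict every vertex to $\{c,d,e\}$. By (3) and connectivity, the only additional term comes from the all-$e$ assignment, and it is non-zero. Lemma 15 lets us make its normalised argument $\pi$. A field at the root makes its modulus $t$.

*Case 2: $\mathcal F$ is straight.* Put $r_e=P_{v,e}(z^*)/P_{v,c}(z^*)$. By Carathéodory's theorem in the plane, either some $r_e$ is negative, or

$$-1=\lambda r_e+\lambda'r_{e'}$$

with $\lambda,\lambda'>0$ and with $r_e,r_{e'}$ linearly independent over $\mathbb R$. The one or two values used here are foreign. Straightness lets us move $z^*$ to a nearby generic rational point without changing the arguments of $r_e$ and $r_{e'}$.

In the two-value case, Lemma 12 puts $e$ and $e'$ in different branches, so $B(e,e')=0$. Restrict every vertex to $c$, $d$ and the chosen foreign values. Again, the only additional terms come from constant foreign assignments.

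By Lemma 11(1), each $A_a$ in (1) is a scalar $\eta_a$ times a real polynomial. Thus $r_e$ is a real multiple of $\eta_e/\eta_c$, and $B(e,e)/B(c,c)$ is a positive multiple of $(\eta_e/\eta_c)^2$. Attach $\ell$ copies of $\varphi$, evaluated at $z^*$, to the root. The normalised all-$e$ term now has the argument of $r_e^{\,2k\mu+\ell}$, and similarly for $e'$.

If $r_e<0$, take $\ell=1$ and adjust the modulus with a field.

In the two-value case, consider the pair $(r_e/|r_e|,\,r_{e'}/|r_{e'}|)$. Its positive powers are dense in the compact group that it generates. They therefore return to any fixed neighbourhood of the pair with bounded gaps. Choose the neighbourhood small enough that $-1$ stays uniformly inside the cone spanned by the two coordinates. For a suitable bounded $\ell$, we can then solve a real $2\times2$ linear system for positive root fields on $e,e'$ that make the two terms sum to $-t$. ∎

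Lemmas 16 and 17 cover all cancelling languages.

**Theorem 18.** *If $\mathcal F$ is cancelling, then approximating $|Z(\varphi)|$ within a factor of $2$ is #P-hard.*

## 4 Formulas without soft pairs

We show that a formula without soft pairs can be split repeatedly into components and branches until only single assignments remain. For $a,b\in D_v$, put

$$J_{ab}=\{u\ne v:D_u^a\cap D_u^b=\emptyset\}.$$

If $\{a,b\}$ is not soft at $v$, Lemma 9 says that $J_{ab}$ is the set of variables on which their ratio depends.

**Lemma 19.** *In a formula with no soft pair, a component with one branch has only one point in its support.*

*Proof.* This is immediate for a component with one variable. Let $|K|\ge2$ and $v\in K$. We show that $K$ has at least two branches.

We first claim that $J_{ea}$ and $J_{eb}$ are nested for all $a,b,e\in D_v$. Suppose instead that $u\in J_{eb}\setminus J_{ea}$ and $u'\in J_{ea}\setminus J_{eb}$. We describe points of the support by their values on $(v,u,u')$.

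Take a point $(b,q,y)$ and a value $p\in D_u^e=D_u^a$. Then $p\ne q$, and $y\in D_{u'}^b=D_{u'}^e$. By Lemma 9(2) for the pair $\{e,a\}$, the variables $u$ and $u'$ lie in different irreducible factors of $P_{v,e}$. So there is a point $(e,p,y)$.

Now apply Lemma 9 to the pair $\{p,q\}$ at $u$. Both values occur with $y$, so their ratio is independent of $z_{u'}$. Only $p$ occurs with $e$, so their ratio depends on $z_v$. Hence $v$ and $u'$ lie in different irreducible factors of $P_{u,p}$. Both $a$ and $y$ occur with $p$, so there is a point $(a,p,y)$. This contradicts $u'\in J_{ea}$ and proves the claim.

For fixed $e$, the sets $J_{eb}$ thus form a chain. By Lemma 8, their union is $K\setminus\{v\}$, so one of them is the whole of this set. Also, $J_{ab}\subseteq J_{ea}\cup J_{eb}$, because ratios multiply. It follows that the condition $J_{ab}\ne K\setminus\{v\}$ defines an equivalence relation on $D_v$ with at least two classes. Adjacent points of the support have equivalent values at $v$, so there are at least two branches. ∎

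A *support oracle* decides whether a restriction of a given formula has non-empty support. With such an oracle, we can compute the sets $D_v$, $D_u^a$ and $J_{ab}$, and a point $x^*$ of the support. We can also compute the branches of any known component. To do this, fix one of its variables $v$ and link $a,b\in D_v$ whenever $D_u^a\cap D_u^b\neq\emptyset$ for another variable $u$ of the component.

Let $\varphi_T$ be $\varphi$ with every variable outside $T$ restricted to its value in $x^*$. If $T_1,\dots,T_s$ partition $V$ into unions of components, then

$$Z(\varphi)=W(x^*)\prod_{i=1}^s\frac{Z(\varphi_{T_i})}{W(x^*)}. \tag{4}$$

**Lemma 20.** *Given a support oracle, $Z(\varphi)$ can be computed exactly in polynomial time for formulas with no soft pair.*

*Proof.* Return $0$ if the support is empty. Otherwise, the component of $v$ is $\{v\}\cup\bigcup_{a,b}J_{ab}$, by Lemmas 8 and 9. Apply (4) to the components.

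If a component $K$ has one branch, then $Z(\varphi_K)=W(x^*)$ by Lemma 19. Otherwise, sum recursively over its branches. Restrictions have no soft pairs, by Observation 10.

Passing to a branch strictly shrinks $D_v$ for every $v\in K$, and all other variables are fixed. So the recursion has depth at most $|D|$. Each call makes at most $|V||D|$ recursive calls. Every intermediate value is a partition function of a restriction, or a product or sum of polynomially many such values and their quotients, so its size is polynomial. ∎

**Theorem 21.** *If no pair is soft for $\mathcal F$, then $\#\mathrm{CSP}_+(\mathcal F)$ is in FP.*

*Proof.* We need only implement the support oracle. Let $\mathcal G$ consist of $\mathcal U$ and the indicator functions of the supports of the functions in $\mathcal F$. We check that $\mathcal G$ is weakly log-modular.

Let $H$ be expressible over $\mathcal G$, and eliminate equality constraints by identifying variables. If this identifies the two free variables, then $H$ is diagonal. Otherwise, call them $v,u$ and apply Lemma 9 to the corresponding formula over $\mathcal F$, which has the same support.

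Two non-zero rows of $H$ either have disjoint supports or fall under the second alternative of the lemma. In that case, the two slices of the support are Cartesian products with a common factor containing $u$. The weights over $\mathcal G$ are products of fields, so the two rows are proportional.

Any $2\times2$ submatrix of $H$ therefore has rank at most one, or is diagonal or anti-diagonal. So $\mathcal G$ is weakly log-modular. Theorem 4, applied to the indicator functions and the $0$–$1$ fields, gives the oracle. ∎

## 5 Removing the phases

Throughout this section, $\mathcal F$ is not cancelling. Branches can still cancel one another, but we show that a branch containing a soft pair is never much larger than the total.

Let $K$ be a component of a formula with $m$ constraints from $\mathcal F$. Let $Z_1,\dots,Z_r$ be the partition functions of the restrictions of $\varphi_K$ to its branches, and let $Z=\sum_iZ_i$.

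**Lemma 22.** *There is a constant $C$, depending only on $\mathcal F$, such that $|Z_j|\le(m+2)^C|Z|$ whenever the restriction to branch $j$ has a soft pair.*

*Proof.* We may assume that $Z_j\ne0$. Let $\{c,d\}$ be soft at $v$ in that restriction. It is also soft in $\varphi_K$, so the weights in each branch lie on a line, by Lemmas 12 and 13(1). Let $\mathbf 1$ denote the all-ones point. Each $Z_i$ is the sum of $P_{v,e}(\mathbf 1)$ over the values $e$ used by branch $i$.

Apply Lemma 13(2) to the restriction to branch $j$. In its factorisation (1), all the $A_a$ have coefficients with one common argument. Hence $Z_j=Q(\mathbf 1)\sum_aA_a(\mathbf 1)$ is a positive multiple of $P_{v,c}(\mathbf 1)=Q(\mathbf 1)A_c(\mathbf 1)$. Since $\mathcal F$ is not cancelling, $-Z_j$ is outside the convex cone generated by the other $Z_i$.

The distance from $-Z_j$ to this cone is at most $|Z|$. It is attained at $0$ or on the ray through some $Z_i$. It therefore equals either $|Z_j|$ or $|Z_j|\sin\theta$, where $\theta\in(0,\pi/2)$ is the angle between $-Z_j$ and $Z_i$.

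Up to sign and modulo $\pi$, the angle $\theta$ is the argument of $W(x)/W(x')$, where $x$ and $x'$ are points of the two branches. Fields do not affect this argument. So $e^{2\mathrm i\theta}$ is a product of powers of the finitely many algebraic numbers $\alpha/\bar\alpha$, where $\alpha$ ranges over the non-zero values of functions in $\mathcal F$. The exponents have absolute value at most $m$. Theorem 5 bounds $2\sin\theta=|e^{2\mathrm i\theta}-1|$ below by a fixed inverse power of $m+2$. ∎

**Theorem 23.** *If $\mathcal F$ is not cancelling, then $\#\mathrm{CSP}_+(\mathcal F)$ and $\#\mathrm{CSP}_+(|\mathcal F|)$ are AP-interreducible.*

*Proof.* We first approximate $Z(\varphi)$ using an oracle for $\#\mathrm{CSP}_+(|\mathcal F|)$. This also serves as a support oracle, so we may assume that the support is non-empty. If the non-zero weights of a formula have a common argument, one oracle call and the value $W(x^*)$ give the required approximation. We call such a formula *coherent*.

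*Finding the factors.* The set of pairs that are soft for $\mathcal F$ is fixed and finite, and we build it into the algorithm. Call $v$ *separable* if the pairs in $D_v$ that are not soft for $\mathcal F$ form a connected graph on $D_v$.

If $v$ is separable, every ratio at $v$ is a product of ratios along edges of this graph. By Lemmas 8 and 9, the component of $v$ consists of $v$ and the sets $J_{ab}$ for these edges. We can therefore compute it.

If $v$ is not separable, the complementary graph of soft pairs is connected. By Lemma 13(3), every ratio at $v$ is then positive. By Lemma 11(2), the weights of its component have a common argument.

Compute the components of all separable variables, and let $R$ be the set of remaining variables. Then $\varphi_R$ is coherent. By (4), it suffices to approximate $Z(\varphi_K)$ for each computed component $K$, after dividing the tolerance by $O(|V|)$.

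*Evaluating a component.* Suppose that $K$ has one branch. If $\varphi_K$ has a soft pair, it is coherent by Lemmas 12 and 13. If it has none, it is coherent by Lemma 19. In either case, we call the oracle.

Otherwise, let $Z=Z_1+\dots+Z_r$ be the sum over the branches, and let $\varepsilon$ be the required tolerance. Put $\Lambda=(m+2)^C$ and $\delta=\varepsilon/(16|D|\Lambda)$. Recursively compute estimates $Y_i$ with $|Y_i-Z_i|\le\delta|Z_i|$. Initially, no estimate is marked. Repeat the following steps.

1. Put $Y=\sum_iY_i$. If all estimates are marked, return $Y$.
2. Let $Y_j$ be an unmarked estimate of largest modulus. If $|Y_j|\le4\Lambda|Y|$, return $Y$.
3. Compute $Z_j$ exactly by Lemma 20, replace $Y_j$ by $Z_j$, and mark it.

Marked estimates are exact, so at step 2 we have

$$|Y-Z|\le2\delta|D|\,|Y_j|.$$

If the algorithm returns there, this is at most $\varepsilon|Y|/2$, which is at most $\varepsilon|Z|$. If it continues, then

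$$|Z|<\frac{|Y_j|}{4\Lambda}+\frac{|Y_j|}{8\Lambda}<\frac{|Z_j|}{\Lambda}.$$

By Lemma 22, the restriction to branch $j$ has no soft pair. So the use of Lemma 20 in step 3 is valid.

As in Lemma 20, the recursion has depth at most $|D|$. Each level multiplies the number of calls and the inverse tolerance by a polynomial. This is therefore an AP-reduction.

*The converse.* An oracle for $\#\mathrm{CSP}_+(\mathcal F)$ also supplies a support oracle. Apply independent random fields with values in $\{1,\dots,N\}$ and ask whether the partition function is zero. If $P\ne0$, the probability of zero is at most $|V|/N$, by the Schwartz–Zippel lemma.

Now run the same decomposition to approximate $\sum_x|W(x)|$. Equation (4) holds for $|W|$. For a coherent formula, the required value is the modulus of its partition function. The estimates for different branches can simply be added, since they are non-negative. ∎

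Theorems 18, 21 and 23 together prove Theorem 3.

*Proof of Corollary 6.* By Lemma 13(3), soft pairs have positive ratios. As in the proof of Lemma 17, restricting $v$ to a soft pair makes the weights of its component have a common argument. Taking moduli therefore preserves the rank and the zero pattern of the witnessing submatrix. So a matrix of the form (2) is expressible over $|\mathcal F|\cup\mathcal U$, and this set is not weakly log-modular.

The result follows from Theorems 4 and 23 once we replace the input fields by fields from a fixed finite set. Given $N\ge2$, the pigeonhole principle supplies integers $a,b=O(N)$ with

$$0<a\ln2+b\ln3\le1/N.$$

By Theorem 5, this quantity is at least $N^{-O(1)}$. Every positive rational is therefore within a factor $e^{1/N}$ of an integer power of $2^a3^b$, with an exponent polynomial in $N$ and its bit length. Take $N$ to be a sufficiently large multiple of the number of fields divided by $\varepsilon$. Since all weights over $|\mathcal F|$ are non-negative, products of fields with values in $\{0,\frac13,\frac12,1,2,3\}$ then suffice. ∎

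*Proof of Corollary 7.* If $\{c,d\}$ is soft at $v$, the unary function for $d$ negates its ratio and preserves softness. The two ratios cannot both be positive, so $\mathcal F$ is cancelling by Lemma 13(3). Apply parts 1 and 3 of Theorem 3. ∎

## 6 Spin systems

Definition 2 quantifies over all formulas, and we do not give a decision procedure for general languages. For a single symmetric binary function, the criterion can be stated in terms of its entries. Goldberg and Jerrum [10] classified such spin systems with fields in the non-negative case.

Let $A$ be a symmetric algebraic matrix indexed by $D$, with no zero row. Its *blocks* are the connected components of the graph in which $a$ and $b$ are adjacent when $A(a,b)\neq0$. Call a block *trivial* if any two of its rows are proportional or have disjoint supports. Such a block either has rank one, or is bipartite with off-diagonal parts of rank one.

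**Theorem 24.** *If every block of $A$ is trivial, then $\#\mathrm{CSP}_+(A)$ is in FP. Otherwise, $\{A\}$ is not cancelling if and only if both of the following hold.*

1. *The entries of each block lie on a line.*
2. *For each non-trivial block, its non-zero entries are positive multiples of a single number $\alpha$. Moreover, for no $m\ge1$ is $-\alpha^m$ a non-negative linear combination of numbers $\beta^{m-1}\beta'$, where $\beta,\beta'$ range over pairs of non-zero entries in a common block.*

*Proof.* It suffices to consider formulas whose constraint graph is connected. Each point of the support then takes all of its values in one block. On a trivial block, the weight is a product of unary functions, or a sum of two such products that use disjoint values at every variable. So every soft pair lies in a non-trivial block. This proves the first statement.

Suppose that conditions 1 and 2 hold. Consider a connected formula with $m$ constraints from $\{A\}$ and a soft pair $\{c,d\}$ at $v$. At a positive point, $P_{v,c}$ is a positive multiple of $\alpha^m$. By condition 1, each $P_{v,e}$ is a non-negative combination of numbers $\beta^{m-1}\beta'$. Thus $\{A\}$ is not cancelling.

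Conversely, suppose that $\{A\}$ is not cancelling. The formula $A(v,u)$ has a soft pair in each non-trivial block. The non-zero entries of a block form one branch of this formula, or two branches that are transposes of each other. Lemma 12 gives condition 1. Lemma 13(2), applied to a branch, gives the first assertion of condition 2.

Suppose that the second assertion fails for some $m$. By Carathéodory's theorem, we need only one term $\beta^{m-1}\beta'$, or two terms on different lines. These terms come from distinct blocks, neither of which is the block of $\alpha$.

We may choose $\beta$ and $\beta'$ in the same row without changing the argument of their term. Indeed, if all non-zero entries of their block have one argument, take $\beta'=\beta$. Otherwise, connectivity gives a row containing entries of opposite signs, and this row supplies both possible arguments.

Now consider the formula $A(v,u)^{m-1}A(v,u')$. It has a soft pair $\{c,d\}$ at $v$ in the block of $\alpha$, and $P_{v,c}$ has the argument of $\alpha^m$. Within each chosen block, select positive fields on $u$ and $u'$ that make $\beta$ and $\beta'$ dominant. Because the entries of the block lie on a line, the corresponding $P_{v,e}$ has exactly the argument of $\beta^{m-1}\beta'$. This witnesses Definition 2, a contradiction. ∎

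We finish with two examples, using $J=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. A direct sum of copies of $J$ and the matrix $(1)$, together with $\mathcal U$, is weakly log-supermodular. This is because every expressible binary function has rank at most one or is block-diagonal with log-supermodular blocks [5, Lemma 4.2]. By Corollary 6, the non-cancelling problems below are therefore #BIS-equivalent.

The matrix from the introduction is $A_\zeta=J\oplus(\zeta)$. It is cancelling exactly when $\zeta^m=-1$ for some $m\ge1$. So approximation is #P-hard for $\zeta=\mathrm i$, but it is #BIS-equivalent for $\zeta=e^{2\pi\mathrm i/3}$ and for $\zeta=(3+4\mathrm i)/5$.

Finally, let $\zeta=e^{2\pi\mathrm i/7}$. The matrix $J\oplus\zeta J\oplus\zeta^2J$ is cancelling, since $0$ is interior to the convex hull of $1,\zeta^2,\zeta^4$. In contrast, $1,\zeta^m,\zeta^{3m}$ lie in an open half-plane for every $m$. Hence $J\oplus\zeta J\oplus\zeta^3J$ is not cancelling, and its approximation problem is #BIS-equivalent.
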